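# Approximate Greedy Permutations of Graph Metrics via Disjoint Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein, Har-Peled, and Sidiropoulos showed how to compute a $(1+\varepsilon)$-greedy permutation of a weighted graph with $n$ vertices and $m$ edges, with a stated expected running time of $O(\varepsilon^{-1}m\log n\log(n/\varepsilon))$. We give a short, self-contained proof of this theorem. Our algorithm tests a candidate center by exploring only a ball of half the current radius. The balls of successful candidates are disjoint, and a count of positions in a random order charges the failed tests to the successful ones. A single rounding rule removes the dependence on the spread. The proof also accounts for the delete-min operations in Dijkstra's algorithm, which cost the earlier arguments an extra logarithmic factor on sparse graphs.

## 1. Introduction

A sparse graph is a compact description of quadratically many distances, and one would like to cluster its vertices without listing these distances. A greedy permutation does so at all resolutions at once. This paper gives a simpler proof that such a permutation can be approximated in near-linear time.

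### 1.1. Greedy permutations in graphs

Let $G=(V,E)$ be a simple connected undirected graph with $n\ge2$ vertices, $m$ edges, non-negative weights $w$, and shortest path distance $d$. For a permutation $\langle\pi_1,\dots,\pi_n\rangle$ of $V$, write
$$\Pi_i=\{\pi_1,\dots,\pi_i\},\qquad R_i=\max_{v\in V}d(v,\Pi_i).$$
The permutation is ***greedy*** if $d(\pi_{i+1},\Pi_i)=R_i$ for all $i<n$ [RSL77, Gon85]. Following Har-Peled and Mendel [HM06], it is ***$(1+\varepsilon)$-greedy*** if there are numbers $\rho_1\ge\rho_2\ge\cdots$ such that, for all $i$,

- (A) $\rho_i\le R_i\le(1+\varepsilon)\rho_i$, and
- (B) distinct vertices of $\Pi_i$ are at distance at least $\rho_i$.

The closest earlier work is that of Eppstein, Har-Peled, and Sidiropoulos [EHS15], whose Theorem 2.8 we reprove. They build the permutation from ***$r$-nets***, for geometrically decreasing $r$. These are sets whose points are at least $r$ apart and that come within distance less than $r$ of every vertex. To find a net, they visit the vertices in random order and run a pruned Dijkstra search from each new center, adapting a method of Mendel and Schwob [MS09]. A halving argument and the Chernoff inequality show that each distance label changes $O(\log n)$ times. They then sketch how to simulate this algorithm on a changing contracted graph, so that the running time does not depend on the spread (the ratio of the largest distance to the smallest).

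The time bound for one net [EHS15, Lemma 2.4] counts decrease-key operations only. Each expansion of a vertex also needs a delete-min, so with Fibonacci heaps the argument gives $O(m\log n+n\log^2n)$, as in [MS09]. It thus yields the stated theorem when $m=\Omega(n\log n)$, and loses up to a logarithmic factor otherwise.

Abboud et al. [ACLM23] use the same randomized pruning. For polynomially bounded integer weights, their version of Gonzalez's algorithm takes $O(\varepsilon^{-1}(m+n\log n)\log^2n)$ expected time; see also [FG26]. Forster et al. [FNRS26] obtain a deterministic version from a dynamic shortest path structure of Górkiewicz and Karczmarz [GK25], whose total update time is $O(\varepsilon^{-1}m\log^2n\log\Phi)$ for spread $\Phi$.

### 1.2. New results

We prove the bound $O(\varepsilon^{-1}m\log^2n)$ for all $0<\varepsilon\le1$ (Theorem 2.9). This implies the bound stated in [EHS15], for graphs of every density.

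**Nets from disjoint balls.** In Section 2.1 we compute a net without analyzing how often a label changes. We recompute the distances to the net at a few predetermined times, and in between we test candidates by searches of radius $r/2$. The whole probabilistic analysis is one counting argument (Lemma 2.4).

The ingredients have precedents. Meeting halfway is the idea of bidirectional search [Nic66]. Thorup [Tho05] computes nets by alternating random sampling with global shortest path computations. Processing a random order in growing batches with outdated information is a technique from parallel algorithms [BFS12, BGSS20]. We have not found elsewhere the charging of failed tests to disjoint balls.

**One rounding rule for all scales.** In Sections 2.2 and 2.3 we keep the radius fixed, shrink the unit of length, and round the weights down. The error analysis is then one inequality, and no dynamic graph is needed. The use of a geometric sequence of nets comes from [EHS15]. Rounding the weights, and contracting the light edges, are standard [MS09, EHS15, ACLM23].

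## 2. Approximate greedy permutation of a weighted graph

We work on a RAM with $O(\log n)$-bit integers, in which weights can also be added, multiplied, divided, and compared in constant time. We use the following criterion.

**Lemma 2.1.** *A permutation with $(1+\varepsilon)\,d(\pi_{i+1},\Pi_i)\ge R_i$ for all $i<n$ is $(1+\varepsilon)$-greedy.*

*Proof.* Take $\rho_i=R_i/(1+\varepsilon)$. This sequence is non-increasing and satisfies (A). For $j<k\le i$ we have $d(\pi_j,\pi_k)\ge\rho_{k-1}\ge\rho_i$, which is (B). ∎

An exact greedy permutation can be found by $n$ runs of Dijkstra's algorithm, in $O(nm\log n)$ time. This is within our bound if $\varepsilon<1/n$, so from now on we assume that $1/n\le\varepsilon\le1$.

The only outside result we need, apart from Dijkstra's algorithm and union by size, is a textbook priority queue.

**Lemma 2.2** (van Emde Boas [vEB77]; see [CLRS09, Chapter 20])**.** *After $O(r)$ initialization time, a subset of $\{0,\dots,r-1\}$ can be maintained under insertions, deletions, and minimum queries in $O(\log\log r)$ time per operation.*

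In a graph with non-negative integer weights and no isolated vertices, a ***search of radius $\rho\le r$*** from a set $X$ finds the vertices at distance less than $\rho$ from $X$, together with their distances. It is Dijkstra's algorithm with this queue, keeping a list of vertices for each key and never inserting a key of $\rho$ or more. Its time is $O(\log\log r)$ times the total degree of the vertices found. Each search ends with an empty queue and erases its temporary labels, so one initialization serves all searches.

### 2.1. Completing an $r$-net in a graph with integer weights

Let $r\ge4$ be an integer. Let $H$ be a graph with $n_H\le r$ vertices, none of them isolated, and $m_H$ edges with positive integer weights. Loops and parallel edges are allowed. In this subsection $d$ and $w$ refer to $H$, and $d(v,\emptyset)=\infty$.

To ***complete*** a set $N$ of vertices is to append vertices to it one at a time, each at distance at least $r$ from the current set, until every vertex is at distance less than $r$ from $N$. Define
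$$B(x)=\{u : d(x,u)<r/2\}.$$

Fix an integer $b\ge2$, and list the vertices in uniformly random order. For $j=1,\dots,n_H$, let $x$ be the $j$th vertex and perform the following steps.

1. If $j\in\{1,b,b^2,\dots\}$, ***refresh***: by a search from $N$, set $\delta(v)=d(v,N)$ for each $v$ with $d(v,N)<r$, and set $\delta(v)=\infty$ for all other $v$.
2. If $\delta(x)\ge r$, ***test*** $x$: find $B(x)$ by a search from $x$, and look for an edge $uv$ with $u\in B(x)$ and
$$d(x,u)+w(uv)+\delta(v)<r. \tag{1}$$
If there is none, append $x$ to $N$, and set $\delta(u)\leftarrow\min\{\delta(u),d(x,u)\}$ for each $u\in B(x)$.

**Lemma 2.3.** *A vertex $x$ is appended if and only if $d(x,N)\ge r$ when its turn comes. In particular, the algorithm completes $N$.*

*Proof.* Each refresh establishes, and step 2 preserves, the invariant that $\delta(v)\ge d(v,N)$ for all $v$, with equality when $d(v,N)<r/2$. Hence, if $\delta(x)<r$ or some edge satisfies (1), then $d(x,N)<r$.

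Conversely, suppose that $d(x,N)<r$ and $x$ is tested. Then $\delta(x)\ne d(x,N)$, so $d(x,N)\ge r/2$. A shortest path from $x$ to $N$ therefore has an edge $uv$ with $u\in B(x)$ and $v\notin B(x)$. Since $d(v,N)=d(x,N)-d(x,v)<r/2$, the label $\delta(v)$ is exact. The left side of (1) thus equals $d(x,N)<r$, and $x$ is not appended. ∎

**Lemma 2.4.** *For every vertex $x$, we have $\Pr[x\text{ is tested}]\le b\cdot\Pr[x\text{ is appended}]$.*

*Proof.* Fix the relative order of the other vertices. The position $j$ of $x$ remains uniform in $\{1,\dots,n_H\}$. Let $N_s$ be the set obtained from the initial $N$ by applying the rule of Lemma 2.3 to the first $s-1$ of the other vertices. For $s\le j$, this is the current set at the start of iteration $s$. The sets $N_s$ grow with $s$, so $d(x,N_s)\ge r$ exactly when $s\le\tau$, for some integer $\tau\ge0$ that does not depend on $j$.

The vertex $x$ is appended exactly when $j\le\tau$. Suppose $x$ is tested, and let $s$ be the largest power of $b$ not exceeding $j$. Labels do not increase between refreshes, so the refresh in iteration $s$ left $\delta(x)\ge r$. Hence $s\le\tau$, and $j<bs\le b\tau$. So $x$ is appended in $\tau$ of its positions, and tested in at most $b\tau$ of them. ∎

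**Lemma 2.5.** *Any set $N$ can be completed in $O(m_H\log r)$ expected time.*

*Proof.* Let $\operatorname{vol}(x)$ be the total degree of $B(x)$, so that testing $x$ takes $O(\operatorname{vol}(x)\log\log r)$ time. The appended vertices are at least $r$ apart, so their balls are disjoint. By Lemma 2.4,
$$\mathbf E\Bigl[\sum_{x\text{ tested}}\operatorname{vol}(x)\Bigr]\le b\cdot\mathbf E\Bigl[\sum_{x\text{ appended}}\operatorname{vol}(x)\Bigr]\le 2b\,m_H .$$
There are at most $1+\log_b r$ refreshes, each taking $O(m_H\log\log r)$ time. The expected total is therefore
$$O\bigl(m_H\,(b+\log_b r)\log\log r\bigr),$$
which is $O(m_H\log r)$ for $b=\lceil\sqrt{\log_2 r}\,\rceil$. ∎

### 2.2. An approximation by rounding

We return to $G$. Set $\eta=\varepsilon/3$ and $r=\lceil n/\eta\rceil$, so that
$$n\le\eta r,\qquad 6\le r\le3n^2,\qquad(1+\eta)^2\le1+\varepsilon\le2.$$
For a ***unit*** $\lambda>0$, let $d_\lambda$ be the distance in $G$ under the rounded weights $\lfloor w(e)/\lambda\rfloor$. A simple path has fewer than $n$ edges, so
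$$\lambda\, d_\lambda(u,v)\le d(u,v)\le\lambda\,\bigl(d_\lambda(u,v)+n\bigr). \tag{2}$$

Start with a list $N$ holding one vertex, and let $\lambda$ be the largest edge weight. (If this is zero, every permutation is greedy.) Repeat the following ***round***.

1. Complete $N$ with respect to $d_\lambda$ and the radius $r$.
2. Let $W$ be the largest edge weight less than $(1+\eta)r\lambda$, or zero if there is none. If $W=0$, append the remaining vertices in any order and output $N$. Otherwise set $\lambda\leftarrow\min\{\lambda/(1+\eta),\,W\}$.

The unit decreases geometrically, so eventually $W=0$.

**Lemma 2.6.** *At the start of each round, $d(v,N)<(1+\varepsilon)r\lambda$ for all $v$. The output is a $(1+\varepsilon)$-greedy permutation.*

*Proof.* In the first round, all distances are less than $n\lambda\le r\lambda$. After step 1 of any round, (2) gives
$$d(v,N)<(r+n)\lambda\le(1+\eta)r\lambda$$
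for all $v$. A shortest path from $v$ to $N$ then has no edge heavier than $W$, so also $d(v,N)\le nW$. If the next unit is $\lambda/(1+\eta)$, the first bound proves the claim for the next round. If it is $W$, the second bound does.

By (2), a vertex $x$ appended in step 1 has $d(x,N)\ge r\lambda$, while $\max_v d(v,N)<(1+\varepsilon)r\lambda$. When vertices are appended in step 2, we have $\max_v d(v,N)\le nW=0$. In both cases the condition of Lemma 2.1 holds. ∎

### 2.3. Restricting each round to its active edges

In the round with unit $\lambda$, call an edge $e$ ***light*** if $w(e)<\lambda$, and ***active*** if $\lambda\le w(e)<2r\lambda$. Let $m_\lambda$ be the number of active edges.

**Lemma 2.7.** *Every round has an active edge, and $\sum_\lambda m_\lambda=O(\varepsilon^{-1}m\log n)$.*

*Proof.* The heaviest edge is active in the first round. When step 2 chooses the next unit $\lambda'$, we have $\lambda'\le W$, and either $W=\lambda'$ or $W<(1+\eta)^2r\lambda'\le2r\lambda'$. So an edge of weight $W$ is active in the next round. Finally, each edge is active in at most $1+\log_{1+\eta}(2r)=O(\varepsilon^{-1}\log n)$ rounds. ∎

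Before the first round, sort the edges by weight and process them in increasing order in a union–find forest, using union by size and no path compression. Label each parent pointer with the weight of the edge that created it. This takes $O(m\log n)$ time and yields a tree of depth $O(\log n)$.

The pointers with labels less than $\lambda$ form the forest as it stood after the light edges were processed. Its trees are the connected components of the light edges. We call these ***clusters***, and their roots ***leaders***. The leader of a vertex is found in $O(\log n)$ time by following such pointers, and a leader remains a leader when $\lambda$ decreases.

We take the root of the final tree as the first vertex of $N$, and step 1 will append only leaders. Thus $N$ consists of leaders in every round.

**Lemma 2.8.** *The round with unit $\lambda$ can be carried out in $O(m_\lambda\log n)$ expected time, apart from the final output.*

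*Proof.* Form a graph $H$ from the active edges, with their rounded weights, by replacing each endpoint by its leader. The vertices of $H$ are the leaders that arise in this way. Binary search in the sorted edge list finds the active edges and $W$. Each rounded weight lies in $\{1,\dots,2r\}$ and can also be found by binary search. So building $H$ takes $O(m_\lambda\log n)$ time. Now complete $N\cap V(H)$ in $H$ by Lemma 2.5, appending the new vertices to $N$. This takes $O(m_\lambda\log r)=O(m_\lambda\log n)$ expected time.

We check that this performs step 1. Light edges have rounded weight zero, and a path of rounded length less than $r$ uses only light and active edges. Since $N$ consists of leaders, every vertex $x$ of $H$ satisfies
$$d_\lambda(x,N)<r\iff d_H\bigl(x,N\cap V(H)\bigr)<r .$$
Hence each vertex has $d_\lambda(x,N)\ge r$ when it is appended. Afterwards, $d_\lambda(v,N)<r$ for every $v$ whose leader is in $H$.

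If the leader of $v$ is not in $H$, then every edge leaving its cluster has weight at least $2r\lambda$. By Lemma 2.6, applied to the preceding rounds, $d(v,N)<2r\lambda$. So the cluster already contains a vertex of $N$, and $d_\lambda(v,N)=0$. ∎

The sorting, the forest, the initialization of the queue, and the output take $O(m\log n+n/\varepsilon)$ time. Together with Lemmas 2.6–2.8, this proves the theorem.

**Theorem 2.9.** *Let $G$ be a connected graph with $n$ vertices, $m$ edges, and non-negative edge weights, and let $0<\varepsilon\le1$. A $(1+\varepsilon)$-greedy permutation of $G$ can be computed in expected time $O(\varepsilon^{-1}m\log^2n)$, and hence in expected time $O(\varepsilon^{-1}m\log n\log(n/\varepsilon))$.*

## 3. Conclusions

We have derived the near-linear bound for approximate greedy permutations from the disjointness of the balls around net points and one count of positions in a random order. The van Emde Boas queue serves only to save a logarithmic factor on sparse graphs. Lemmas 2.3 and 2.4 hold for real weights, and with Fibonacci heaps and $b=2$ they give an exact $r$-net in $O(m\log n+n\log^2n)$ expected time.

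We do not know whether an exact net can be found in $O(m\log n)$ time using only additions and comparisons of weights, or whether the bound of Theorem 2.9 can be achieved deterministically.

## References

[ACLM23] A. Abboud, V. Cohen-Addad, E. Lee, and P. Manurangsi. On the fine-grained complexity of approximating $k$-center in sparse graphs. *SOSA*, 2023.

[BFS12] G. E. Blelloch, J. T. Fineman, and J. Shun. Greedy sequential maximal independent set and matching are parallel on average. *SPAA*, 2012. arXiv:1202.3205.

[BGSS20] G. E. Blelloch, Y. Gu, J. Shun, and Y. Sun. Parallelism in randomized incremental algorithms. *J. ACM* 67(5), 2020. arXiv:1810.05303.

[CLRS09] T. H. Cormen, C. E. Leiserson, R. L. Rivest, and C. Stein. *Introduction to Algorithms*, 3rd edition. MIT Press, 2009.

[EHS15] D. Eppstein, S. Har-Peled, and A. Sidiropoulos. Approximate greedy clustering and distance selection for graph metrics. arXiv:1507.01555, 2015. Also in *J. Comput. Geom.* 11(1):629–652, 2020. Our comments and statement numbers refer to the arXiv version.

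[FG26] S. Forster and M. Grösbacher. An experimental evaluation of static $k$-center clustering algorithms on graphs. arXiv:2610.29781, 2026.

[FNRS26] S. Forster, Y. Nazari, R. Rao K. N., and A. Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615, 2026.

[GK25] A. Górkiewicz and A. Karczmarz. On incremental approximate shortest paths in directed graphs. *ICALP*, 2025.

[Gon85] T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38:293–306, 1985.

[HM06] S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.* 35(5):1148–1184, 2006.

[MS09] M. Mendel and C. Schwob. Fast C-K-R partitions of sparse graphs. *Chicago J. Theoret. Comput. Sci.*, 2009. arXiv:0809.1902.

[Nic66] T. A. J. Nicholson. Finding the shortest route between two points in a network. *Comput. J.* 9(3):275–280, 1966.

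[RSL77] D. J. Rosenkrantz, R. E. Stearns, and P. M. Lewis II. An analysis of several heuristics for the traveling salesman problem. *SIAM J. Comput.* 6(3):563–581, 1977.

[Tho05] M. Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. *SIAM J. Comput.* 34(2):405–432, 2005.

[vEB77] P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. *Inform. Process. Lett.* 6(3):80–82, 1977.
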